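\documentclass[12pt]{article}
\usepackage{amsmath,latexsym}
\newtheorem{teor}{Theorem}[section]
\newtheorem{lem}[teor]{Lemma}
\newtheorem{prop}[teor]{Proposition}
\newcommand{\eop}{\hspace*{\fill}$\Box$\par\medskip}
\newenvironment{proof}{\par\medskip\noindent{\bf Proof:\enspace}}{\eop}
\newcommand{\bF}{{\bf F}}
\newcommand{\bT}{{\bf T}}
\newcommand{\bU}{{\bf U}}
\newcommand{\bZ}{{\bf Z}}
\newcommand{\Tr}{{\rm Tr}}
\newcommand{\tr}{{\rm tr}}
\newcommand{\re}{{\rm Re}}
\newcommand{\bpsi}{\bar{\psi}}

\begin{document}
\title{A Class of Bent Binomials on $\bF_{2^{2m}}$ Related to Plane Cubics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\begin{abstract}
We determine the Walsh transform of Mesnager's binomial Boolean functions on $\bF_{2^{2m}}$ for every even $m$. This proves the conjecture that they are bent exactly when a Kloosterman sum equals $4$, and it gives their duals explicitly.
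\end{abstract}

\section{Introduction}

Let $q=2^m$, let $\Tr$ be the absolute trace of $\bF_q$, and put $\chi(x)=(-1)^{\Tr(x)}$. For $x\in\bF_{q^2}$ we write $\bar x=x^q$, $T(x)=x+\bar x$ and $N(x)=x\bar x$. The {\it Walsh transform} of a function $f:\bF_{q^2}\rightarrow\bF_2$ is
\[ W_f(w)=\sum_{x\in\bF_{q^2}}(-1)^{f(x)}\chi(T(wx)). \]
The function $f$ is called {\it bent} if $W_f$ takes only the values $\pm q$. Its {\it dual} $f^*$ is then defined by $W_f(w)=q(-1)^{f^*(w)}$. One of the oldest families of bent functions is governed by the {\it Kloosterman sum}
\[ K(a)=1+\sum_{x\in\bF_q^*}\chi(ax+1/x),\qquad a\in\bF_q^*, \]
which satisfies $K(a^2)=K(a)$. The following theorem is due to Dillon \cite{dil}.

\begin{teor}\label{dillon}
For $a\in\bF_q^*$, the function $\Tr(T(ax^{q-1}))$ is bent if and only if $K(a)=0$.
\end{teor}

Let $\tr$ be the trace from $\bF_4$ to $\bF_2$. For $a\in\bF_q^*$ and $b\in\bF_4^*$, Mesnager \cite{mes} introduced the binomials
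\[ f_{a,b}(x)=\Tr\bigl(T(ax^{q-1})\bigr)+\tr\bigl(bx^{(q^2-1)/3}\bigr). \]
For odd $m>3$ she proved that $f_{a,b}$ is bent if and only if $K(a)=4$. In that case, as in Theorem~\ref{dillon}, the function is constant on the cosets of $\bF_q^*$, and bentness comes down to counting cosets. For even $m$ it is not constant on these cosets, and she obtained only the necessity of $K(a)=4$.

The assertion that $K(a)=4$ is also sufficient for even $m$ is known as Mesnager's conjecture. It was tested by computer in \cite{fmc}. For $m\equiv2$ (mod 4), Flori \cite{flo} reduced it to a conjectural evaluation of a character sum when $K(a)\equiv1$ (mod 3). He proved that evaluation under further restrictions and supported it by extensive computations. We know of no earlier proof of Mesnager's conjecture for infinitely many even $m$.

In this note we prove the conjecture for all even $m$. We do more: we compute every Walsh coefficient of $f_{a,b}$, whether or not the function is bent. From now on $m\geq2$ is even, and $a\in\bF_q^*$ and $b\in\bF_4^*$ are fixed. Let $\zeta$ be a primitive complex cube root of unity, fix an isomorphism $\iota:\bF_4^*\rightarrow\langle\zeta\rangle$, and set $\beta=\iota(b)$. Let $\psi(x)=\iota(x^{(q-1)/3})$ be the corresponding cubic character of $\bF_q^*$, with $\psi(0)=0$. For $x\neq0$ put
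\[ e(x)=\chi\bigl(aT(x)^2/N(x)\bigr), \]
which is the sign given by the first term of $f_{a,b}$. Each element of $\bF_{q^2}^*$ is uniquely of the form $ru$, with $r\in\bF_q^*$ and $u$ in the group $\bU=\{u\mid N(u)=1\}$. We define $\Theta:\bF_{q^2}\rightarrow\bF_{q^2}$ by $\Theta(0)=0$ and
\[ \Theta(ru)=r^2\bigl(u^3+a^2u^7+a^2u^{-9}\bigr). \]

Our main result is the following.

\begin{teor}\label{mainthm}
Let $m$ be even, and write $f=f_{a,b}$ and $K=K(a)$. There is a unique integer $\kappa\equiv K-1$ {\em (mod 3)} that lies in $\{0,\pm2\}$ if $a$ is a cube in $\bF_q$, and in $\{\pm1\}$ otherwise. We have $W_f(0)=1+(q-1)(K-1)/3$, and for $w\neq0$,
\begin{equation}\label{walsh}
W_f(w)=\frac{4-K}{3}+\frac{q}{3}\,e(w)\bigl(4\,\re(\beta\sigma(w))-1\bigr).
\end{equation}
Here $\sigma(w)=0$ if $w$ is not in the image of $\Theta$, while for $w=\Theta(y)$ we have $e(w)=e(y)$ and
\begin{equation}\label{sigma}
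\sigma(w)=\psi(aN(y))\bigl(1+\kappa\,e(y)\psi(a)\bigr).
\end{equation}
Moreover, $|\sigma(w)|^2$ is the number of preimages of $w$ under $\Theta$. In particular, $f$ is bent if and only if $K=4$, and in that case $\Theta$ is a permutation of $\bF_{q^2}$ and $f^*=f\circ\Theta^{-1}$.
\end{teor}

One step of the proof has a parallel in the work of Hollmann and Xiang \cite{hx} on permutation polynomials. They parametrize each of the trace classes $\bT_i=\{x\in\bF_q\mid\Tr(x)=i\}$ two-to-one by a conic, and so turn a question involving traces into a multiplicative one. We use their parametrization for two known Kloosterman sum identities, and the two-to-one map $s\mapsto s^2+s+\delta$ to replace the sign $\chi(\delta)$ by the sum of $\psi$ over the trace class of $\delta$. This removes the additive character from the Walsh transform and leaves a sum of $\bpsi$ over the values of a ternary cubic form. In Section 2 we carry out this step and deduce the conjecture. In Section 3 we evaluate the sum by locating the flexes of the cubic, and prove the main theorem.

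\section{Relating $f_{a,b}$ to Plane Cubics}

Let $G=\sum_{x\in\bF_q}\psi(x)\chi(x)$. Since $\psi(x^2)=\bpsi(x)$ and $\chi(x^2)=\chi(x)$, the characters $\psi$ and $\bpsi$ have the same Gauss sum. Hence $G$ is real and $G^2=q$. We begin with what we need about the trace classes. Part (i) below is well known; see \cite{lw}.

\begin{lem}\label{classes}
{\em (i)} We have
\[ \sum_{u\in\bU}\chi(a(u+u^{-1}))=1-K(a),\qquad \sum_{u\in\bF_q^*}\chi(a(u+u^{-1}))=K(a)-1. \]
{\em (ii)} Let $A,B,C\in\bF_q$, with $A$ and $B$ not both zero. Then
\[ \sum_{t\in\bF_q}\bpsi(At^2+Bt+C)=
\begin{cases} G\,\psi(AB)\,\chi(AC/B^2) & \text{if } AB\neq0,\\ 0 & \text{if } AB=0.\end{cases} \]
\end{lem}

\begin{proof}
(i). By \cite[Lemma 3.2]{hx}, the map $u\mapsto1/(u+u^{-1})$ sends $\bU\setminus\{1\}$ two-to-one onto $\bT_1$, and $\bF_q^*\setminus\{1\}$ two-to-one onto $\bT_0\setminus\{0\}$. So the two sums equal $1+\sum_{t\neq0}\chi(at)(1\mp\chi(1/t))$, and the claim follows.

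(ii). If $AB=0$, the polynomial permutes $\bF_q$ and the sum vanishes. Otherwise put $t=Bs/A$ and $\delta=AC/B^2$. The sum becomes $\bpsi(B^2/A)\sum_s\bpsi(s^2+s+\delta)$, and $\bpsi(B^2/A)=\psi(AB)$. The map $s\mapsto s^2+s+\delta$ covers the trace class of $\delta$ twice. Therefore
\[ \sum_s\bpsi(s^2+s+\delta)=\sum_x\bpsi(x)\bigl(1+\chi(x+\delta)\bigr)=\chi(\delta)G. \]
\end{proof}

The two groups in part (i) can be treated together. In this section $R$ denotes either the field $\bF_{q^2}$ or the algebra $\bF_q\times\bF_q$, with $\overline{(x_1,x_2)}=(x_2,x_1)$ in the second case. (The second case is needed only for Remark 3.) The maps $T$ and $N$ are defined on $R$ as before, and $e$ is defined on the unit group $R^*$.

By a {\it line} we mean a one-dimensional $\bF_q$-subspace of $R$. The map $x\mapsto u=x/\bar x$ identifies the lines spanned by units with $\bU$ or $\bF_q^*$, respectively, and $e(x)=\chi(a(u+u^{-1}))$. Let $\Lambda$ be the sum of $e$ over these lines. By Lemma~\ref{classes}, $\Lambda=1-K(a)$ for the field and $\Lambda=K(a)-1$ for the product.

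For $w\neq0$ the form $T(wx)$ vanishes only on the line spanned by $\bar w$, and $e(\bar w)=e(w)$ when $w$ is a unit. Summing line by line gives
\begin{equation}\label{efour}
\sum_{x\in R^*}e(x)\chi(T(wx))=
\begin{cases} qe(w)-\Lambda & \text{if } w\in R^*,\\ (q-1)\Lambda & \text{if } w=0,\\ -\Lambda & \text{otherwise.}\end{cases}
\end{equation}
We now define
\[ \Phi(w)=\sum_{x\in R^*}e(x)\psi(N(x))\chi(T(wx)),\qquad \sigma(w)=\frac{e(w)\Phi(w)}{q}, \]
the first for $w\in R$ and the second for $w\in R^*$. The reduction of the Walsh transform to a sum of this kind follows \cite{mes} and \cite{flo}.

\begin{lem}\label{phiprop}
{\em (i)} We have $\Phi(0)=0$, and $\sigma(rw)=\psi(r)\sigma(w)$ for $r\in\bF_q^*$.\\
{\em (ii)} We have $\sum_{w\in R}|\Phi(w)|^2=q^2|R^*|$.\\
{\em (iii)} For $w\in R^*$, we have $\Phi(w)\equiv e(w)-\Lambda$ modulo $1-\zeta$ in $\bZ[\zeta]$.\\
{\em (iv)} For $R=\bF_{q^2}$, the formula for $W_f(0)$ in Theorem~\ref{mainthm} holds, and so does {\em (\ref{walsh})} with $\sigma$ as just defined.
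\end{lem}

\begin{proof}
Replacing $x$ by $x/r$ shows that $\Phi(rw)=\psi(r)\Phi(w)$, which gives (i). Part (ii) is Parseval's identity. Part (iii) follows from (\ref{efour}), because $\zeta\equiv1$ and $q\equiv1$ modulo $1-\zeta$.

For $c\in\bF_4^*$ we have $(-1)^{\tr(c)}=(4\,\re\,\iota(c)-1)/3$. Hence for $x\neq0$,
\begin{equation}\label{sign}
(-1)^{f_{a,b}(x)}=\frac{e(x)}{3}\bigl(4\,\re(\beta\psi(N(x)))-1\bigr).
\end{equation}
Multiply by $\chi(T(wx))$, sum over $x\neq0$, and add the term $1$ from $x=0$. By (\ref{efour}) we obtain (iv).
\end{proof}

For a ternary cubic form $F$ over $\bF_q$, the value $\bpsi(F(P))$ is well defined at each point $P$ of the projective plane over $\bF_q$. We write $S(F)$ for the sum of these $q^2+q+1$ values. For $w\in R^*$ consider the cubic form
\[ F_w(x,t)=T(wx)\,t^2+N(x)\,t+aN(x)\,T(x/w) \]
on the three-dimensional space $R\oplus\bF_q$.

\begin{prop}\label{cubic}
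For every $w\in R^*$ we have $\sigma(w)=S(F_w)/q$.
\end{prop}

\begin{proof}
Let $x$ run through a set of representatives of the lines of $R$. The points of the plane are $(0,1)$, where $F_w$ vanishes, and the points $(x,t)$ with $t\in\bF_q$. Fix $x$ and write $F_w(x,t)=At^2+Bt+C$. The coefficients $A=T(wx)$ and $B=N(x)$ are not both zero, since $T(wx)$ vanishes only on the line spanned by the unit $\bar w$. If $B\neq0$, then expanding the product $T(wx)T(x/w)$ gives
\begin{equation}\label{disc}
\frac{AC}{B^2}=a\,\frac{T(wx)T(x/w)}{N(x)}=a\,\frac{T(x)^2}{N(x)}+a\,\frac{T(w)^2}{N(w)}.
\end{equation}
By Lemma~\ref{classes}, part (ii), the points $(x,t)$ contribute $G\psi(AB)e(x)e(w)$ to $S(F_w)$ if $B\neq0$, and nothing if $B=0$. On the other hand, if $B\neq0$, the line spanned by $x$ contributes
\[ e(x)\psi(B)\sum_{r\neq0}\bpsi(r)\chi(rA)=G\psi(AB)e(x) \]
to $\Phi(w)$. Thus $S(F_w)=e(w)\Phi(w)$.
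\end{proof}

\begin{lem}\label{ax}
For every ternary cubic form $F$ over $\bF_q$ we have $S(F)\in q\bZ[\zeta]$.
\end{lem}

\begin{proof}
By a theorem of Ax \cite{ax}, a polynomial over $\bF_q$ in $k$ variables of degree less than $k$ has a number of zeros in $\bF_q^k$ that is divisible by $q$. Write $S=S(F)$. For $c\in\bF_q^*$, the number of solutions of $X_0^3=cF(X_1,X_2,X_3)$ is
\[ q^3+(q-1)\bigl(\bpsi(c)S+\psi(c)\bar S\bigr). \]
So $q$ divides both $S+\bar S$ and $\zeta S+\zeta^{-1}\bar S$. It therefore divides $(\zeta-\zeta^{-1})S$, and hence $3S$. As $q$ is prime to $3$, it divides $S$.
\end{proof}

We can now settle the conjecture. The last step is the usual combination of a divisibility result with Parseval's identity.

\begin{prop}\label{bent}
Suppose that $K(a)\equiv1$ {\em (mod 3)}. Then $\sigma(w)\in\{1,\zeta,\zeta^2\}$ for all $w\in R^*$, and $\Phi(w)=0$ for all other $w\in R$. Consequently, for $f=f_{a,b}$ and all $w\in\bF_{q^2}^*$,
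\[ W_f(w)=\frac{4-K(a)}{3}\pm q. \]
In particular, $f_{a,b}$ is bent if and only if $K(a)=4$.
\end{prop}

\begin{proof}
Let $w\in R^*$. By Proposition~\ref{cubic} and Lemma~\ref{ax}, we have $\sigma(w)\in\bZ[\zeta]$. Since $3$ divides $\Lambda$, Lemma~\ref{phiprop}, part (iii), gives $\sigma(w)\equiv1$ modulo $1-\zeta$. So $\sigma(w)\neq0$, and $|\Phi(w)|\geq q$.

By Lemma~\ref{phiprop}, part (ii), equality holds for every $w\in R^*$, and $\Phi$ vanishes elsewhere. Thus $\sigma(w)$ is a sixth root of unity congruent to $1$ modulo $1-\zeta$, that is, a cube root of unity. It follows that $4\,\re(\beta\sigma(w))-1=\pm3$, and (\ref{walsh}) gives the stated values.

If $K(a)=4$, then also $W_f(0)=q$, so $f$ is bent. Conversely, let $f$ be bent, with no assumption on $K(a)$. Then $W_f(0)=\pm q$. The value $q$ gives $K(a)=4$. The value $-q$ gives $(q-1)(K(a)-1)=-3(q+1)$, so $q-1$ divides $6$. This forces $q=4$ and $K(a)-1=-5$, which is impossible for a sum of three signs.
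\end{proof}

\section{Proof of the Main Theorem}

From here on $R=\bF_{q^2}$. We need two more lemmas. The first is known: part (i) is the Duke--Iwaniec identity \cite{di} in characteristic 2, and part (ii) is contained in \cite{car}. We include the short proofs. For $\alpha\in\bF_q^*$ put
\[ C(\alpha)=\sum_{t\in\bF_q}\chi(t^3/\alpha+t). \]

\begin{lem}\label{cubsum}
{\em (i)} We have $\sum_{X\neq0}\psi(X)\chi(X+\alpha/X)=\bpsi(\alpha)C(\alpha)$.\\
{\em (ii)} The number $C(\alpha)/G$ lies in $\{0,\pm2\}$ if $\alpha$ is a cube, and in $\{\pm1\}$ otherwise.
\end{lem}

\begin{proof}
(i). We must show that $C(\alpha)=\sum_{XY=\alpha}\bpsi(X)\psi(Y)\chi(X+Y)$. For a character $\lambda$ of $\bF_q^*$ let $g(\lambda)=\sum_{x\neq0}\lambda(x)\chi(x)$. Multiply both sides by $\lambda(\alpha)$ and sum over $\alpha$. The right side gives $g(\lambda\bpsi)g(\lambda\psi)$. The left side gives $g(\bar\lambda)g(\lambda^3)$ if $\lambda\neq1$, and $q$ if $\lambda=1$. These agree, because $g(\lambda)g(\bar\lambda)=q$ for $\lambda\neq1$, and because the Hasse--Davenport product formula \cite[Chapter 11]{bew} reads
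\[ g(\lambda)g(\lambda\psi)g(\lambda\bpsi)=q\,g(\lambda^3) \]
in characteristic 2.

(ii). We have
\[ C(\alpha)^2=\sum_s\chi(s^3/\alpha+s)\sum_t\chi\bigl((s^2t+st^2)/\alpha\bigr)=q\sum_{s^4=\alpha s}\chi(s^3/\alpha+s). \]
If $\alpha$ is not a cube, only $s=0$ occurs. If $\alpha$ is a cube, the four solutions form an additive group. Since $\chi(1)=1$, the summand equals $\chi(s)$ on this group, and the last sum is $0$ or $4$.
\end{proof}

The next lemma explains the definition of $\Theta$. Choose $\theta\in\bF_{q^2}$ with $T(\theta)=1$, and let $\delta=N(\theta)$. Then $X^2+X+\delta$ is irreducible over $\bF_q$, so $\Tr(\delta)=1$.

\begin{lem}\label{flex}
Let $u\in\bU$, and put $w=a^2\Theta(u)$ and $\rho=a^2T(u)^4$. Then $w\neq0$, and the following hold.\\
{\em (i)} An invertible $\bF_q$-linear change of variables turns $F_w$ into
\[ E_u(X,Y,t)=Y^2t+XYt+X^3+(\delta+\rho)X^2t+a^4t^3. \]
The flex $(0,1,0)$ of $E_u$ corresponds to a point of the form $(u,t_0)$.\\
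{\em (ii)} We have $e(w)=e(u)$ and $\chi(\delta+\rho)=-e(u)$.\\
{\em (iii)} We have $\sigma(w)=1+\kappa\,e(u)\psi(a)$, where $\kappa=-C(a^2)/G$.
\end{lem}

\begin{proof}
Since $u^7+u^{-9}=\bar uT(u)^8$, we have
\[ w=a^2u^3+\rho^2\bar u=u^3(a+\rho\bar u^2)^2. \]
If $w=0$, then $\rho\neq0$ and $u^2\in\bF_q\cap\bU=\{1\}$. But $u=1$ gives $\rho=0$. So $w\neq0$. From $wu=a^2u^4+\rho^2$ we get
\begin{equation}\label{tn}
T(wu)=\rho,\qquad N(w)=a^4+\rho^3+\rho^4.
\end{equation}

(i). Let $\mu=(a+\rho\bar u^2)/w$. Then $w\mu^2=\bar u^3$, and by (\ref{tn}),
\[ w\bigl(\bar w\mu^2+\mu+a/w\bigr)=\bar w\bar u^3+\rho\bar u^2=\bar u^2(\bar w\bar u+\rho)=w\bar u. \]
Now $F_w(x,T(\mu x))$ is a cubic form in $x$ and $\bar x$. Its coefficient of $x^3$ is $w\mu^2=\bar u^3$, its coefficient of $x^2\bar x$ is $\bar w\mu^2+\mu+a/w=\bar u$, and the other two are the conjugates of these. So it equals $T(\bar ux)^3$, and
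\[ F_w(x,t+T(\mu x))=T(wx)t^2+N(x)t+T(\bar ux)^3. \]
Replacing $x$ by $ux+\bar wt$ turns the right side into
\[ N(x)t+N(w)t^3+(T(x)+\rho t)^3. \]
Finally put $x=Y+\rho^2t+X\theta$. Then $T(x)=X$ and
\[ N(x)=(Y+\rho^2t)^2+X(Y+\rho^2t)+\delta X^2, \]
and (\ref{tn}) shows that the result is $E_u$. Following $(0,1,0)$ through the three substitutions leads to $(u,T(\mu u))$.

(ii). If $u=1$, then $w\in\bF_q$ and $e(w)=e(u)=1$. Otherwise $F_w(u,t)=At^2+Bt+C$ has $A=\rho\neq0$ and $B=1$, and it has the root $t_0\in\bF_q$. Hence $\chi(AC/B^2)=1$, and (\ref{disc}) gives $e(u)e(w)=1$. Also $\chi(\rho)=\chi(aT(u)^2)=e(u)$ and $\chi(\delta)=-1$.

(iii). By Proposition~\ref{cubic} and (i), we have $q\sigma(w)=S(E_u)$. The points with $t=0$ contribute $q$. For $t=1$ we sum over $Y$ by Lemma~\ref{classes}, part (ii). The value $X=0$ contributes nothing, and $\chi(a^4/X^2)=\chi(a^2/X)$. Using (ii) and Lemma~\ref{cubsum}, part (i), we find
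\[ S(E_u)=q-e(u)\,G\sum_{X\neq0}\psi(X)\chi(X+a^2/X)=q-e(u)\,G\,\psi(a)C(a^2). \]
Dividing by $q=G^2$ gives the claim.
\end{proof}

We now put these lemmas together.

\medskip
\noindent{\bf Proof of Theorem~\ref{mainthm}.}
The value of $W_f(0)$ and formula (\ref{walsh}) were obtained in Lemma~\ref{phiprop}. It remains to identify $\sigma$.

Let $\kappa=-C(a^2)/G$. By Lemma~\ref{cubsum}, part (ii), it lies in the set stated in the theorem. Taking $u=1$ in Lemma~\ref{flex} gives $\sigma(a^2)=1+\kappa\psi(a)$. Comparison with Lemma~\ref{phiprop}, part (iii), shows that $\kappa\equiv K-1$ (mod 3). This congruence determines $\kappa$ within its set.

Let $y=ru$ with $r\in\bF_q^*$ and $u\in\bU$. Then $N(y)=r^2$ and $\Theta(y)=(r/a)^2\cdot a^2\Theta(u)$. So $\Theta(y)\neq0$, and $e(\Theta(y))=e(y)$ by Lemma~\ref{flex}, part (ii). Since $\psi(a^{-2})=\psi(a)$, formula (\ref{sigma}) follows from Lemma~\ref{flex}, part (iii), and Lemma~\ref{phiprop}, part (i).

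For $w\neq0$ let $d(w)$ be the number of preimages of $w$ under $\Theta$. We claim that
\begin{equation}\label{ineq}
d(w)\leq|\sigma(w)|^2.
\end{equation}
We may assume that $w=\Theta(ru)$. For $c\in\bF_q^*$ we have $F_{cw}(x,t)=c^{-1}F_w(x,ct)$. So by Lemma~\ref{flex}, part (i), the curve $F_w=0$ is projectively equivalent over $\bF_q$ to the Weierstrass cubic $E:E_u=0$. This cubic is nonsingular because $a\neq0$.

By the same lemma, each preimage $r'u'$ of $w$ yields a rational flex of $F_w=0$ of the form $(u',t')$. Distinct preimages have distinct $u'$, and these span distinct lines, so the flexes are distinct. The flexes of $E$ are its points of order dividing $3$. Hence
\[ d(w)\leq|E(\bF_q)[3]|\in\{1,3,9\}. \]
Counting the solutions $Y$ for each $X$, we also have
\[ |E(\bF_q)|=q+1-e(u)(K-1)\equiv2-\kappa e(u)\pmod 3. \]

\noindent{\bf Case 1.} $\kappa e(u)\in\{0,1,-2\}$. Then $3$ does not divide $|E(\bF_q)|$, so $d(w)\leq1$. The last factor in (\ref{sigma}) is $1$, $1+\zeta^{\pm1}$ or $-1$, so $|\sigma(w)|=1$.

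\noindent{\bf Case 2.} $\kappa e(u)=2$. Then $a$ is a cube and $|\sigma(w)|^2=9$.

\noindent{\bf Case 3.} $\kappa e(u)=-1$. Then $a$ is not a cube and $|\sigma(w)|^2=3$. Suppose that all nine points of $E[3]$ are rational. Then the $3$-division polynomial $X^4+X^3+a^4$ of $E$ (see \cite[Exercise 3.7]{sil}) has all its roots $x_1,\ldots,x_4$ in $\bF_q$. The element $x_1x_2+x_3x_4$ is a root of its resolvent cubic, which is $Z^3+a^4$. So $a$ is a cube, a contradiction. Hence $d(w)\leq3$.

This proves (\ref{ineq}). Summed over all $w\neq0$, its left side gives $q^2-1$. So does its right side, by Lemma~\ref{phiprop}, part (ii). Therefore equality holds for every $w\neq0$. In particular, $\sigma$ vanishes outside the image of $\Theta$.

The criterion for bentness was proved in Proposition~\ref{bent}. Suppose that $K=4$. Then $\kappa=0$, so $a$ is a cube and $\sigma(\Theta(y))=\psi(N(y))$ for $y\neq0$. Hence $d(w)=1$ on the image of $\Theta$, and $\Theta$ is a permutation. Comparing (\ref{walsh}) with (\ref{sign}), we get
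\[ W_f(\Theta(y))=q(-1)^{f(y)}, \]
and this holds for $y=0$ as well. Thus $f^*\circ\Theta=f$.
\eop

\noindent{\bf Remark 1.} The theorem gives the distribution of the Walsh coefficients. For $w\neq0$ write $3W_f(w)=4-K+q\tau$. The number of $w$ with $e(w)=\pm1$ is $(q-1)(q+1\mp(K-1))/2$. Along each line, $\sigma$ is multiplied equally often by $1$, $\zeta$ and $\zeta^2$.

If $K\equiv1$ (mod 3), it follows that $\tau=3$ for $(q-1)(3q+2+K)/6$ values of $w$, and $\tau=-3$ for the others. If $K\not\equiv1$ (mod 3), choose $\varepsilon=\pm1$ with $\varepsilon(K-1)\equiv-1$ (mod 3). Let $M$ and $M'$ be the numbers of $w$ with $e(w)=\varepsilon$ and $e(w)=-\varepsilon$. The map $\Theta$ preserves both sets and is bijective on the second. On the first it is nine-to-one if $a$ is a cube, and three-to-one otherwise. So the frequencies are as follows.
\[
\begin{array}{l|cccc}
\tau & -7\varepsilon & -\varepsilon & 5\varepsilon & 11\varepsilon\\ \hline
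a \text{ a cube} & 2M/27 & 8M/9+2M'/3 & M'/3 & M/27\\
a \text{ not a cube} & M/9 & 7M/9+2M'/3 & M/9+M'/3 & 0
\end{array}
\]
Since $M>0$, we also see that $\Theta$ is a permutation if and only if $K\equiv1$ (mod 3).

\medskip
\noindent{\bf Remark 2.} Lachaud and Wolfmann \cite{lw} proved that $K(a)$ takes every value divisible by $4$ in the interval $[1-2\sqrt q,\,1+2\sqrt q]$. So there are bent functions $f_{a,b}$ for every even $m$. There is also no loss in taking $a\in\bF_q$. For $a\in\bF_{q^2}^*$, write $a=a_0v^{q-1}$ with $a_0\in\bF_q^*$ and $v\in\bU$. Then $f_{a,b}(x)=f_{a_0,b}(vx)$, so $f_{a,b}$ is bent if and only if $K(a^{q+1})=4$.

\medskip
\noindent{\bf Remark 3.} The algebra $R=\bF_q\times\bF_q$ gives two more families. For $\nu\in\{0,1\}$ define $h$ on $R$ by $h(0,0)=0$, by $h(x_1,x_2)=\nu$ if exactly one coordinate is zero, and by
\[ h(x_1,x_2)=\Tr\Bigl(a\Bigl(\frac{x_1}{x_2}+\frac{x_2}{x_1}\Bigr)\Bigr)+\tr\bigl(b(x_1x_2)^{(q-1)/3}\bigr) \]
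if $x_1x_2\neq0$. Then $h$ is bent when $\nu=0$ and $K(a)=4$, and also when $\nu=1$ and $K(a)=-8$.

To see this, put $s=(-1)^\nu$. In both cases $\Lambda=6s-3$, and Proposition~\ref{bent} applies. On $R^*$ the sign $(-1)^h$ is given by the right side of (\ref{sign}). The nonunits contribute $1-2s$, $1-2s+sq$ or $1+2s(q-1)$ to $W_h(w)$, according as $w$ is a unit, a nonzero nonunit, or zero. By (\ref{efour}), the units contribute $2s-1\pm q$, $2s-1$ or $-(q-1)(2s-1)$, respectively. So $W_h(w)$ equals $\pm q$, $sq$ or $q$.

\medskip
\noindent{\bf Remark 4.} The appearance of flexes has a classical source. The sum $S(F)$ measures the number of points on the cubic surfaces $X_0^3=cF$. For a nonsingular curve $F=0$, the $27$ lines of such a surface lie over the nine inflectional tangents of the curve. The proofs above do not use this fact.

\end{document}
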